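\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pa}{\partial}
\newcommand{\bpa}{\bar{\partial}}
\newcommand{\lr}[1]{\langle{#1}\rangle}
\newcommand{\avg}{\frac{1}{|D|}\int_D}
\renewcommand{\Re}{\operatorname{Re}}

\title[Wave equation with arbitrary damping]{Radiation fields and energy decay
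for the wave equation with arbitrary space-dependent damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the damped wave equation in $\R^N$ or in an exterior domain, with no
restriction on the growth, the regularity or the zero set of the damping
$a(x)\ge0$. We prove that every finite-energy solution has a radiation field.
The directions into which waves can radiate are, up to a null set, exactly those
in which a Brownian motion with drift collects a finite amount of damping.
Suppose in addition that $1+|x|a(x)$ is doubling along rays, as is the case if
$a(x)=|x|^\alpha b(x/|x|)$ at infinity, with any $\alpha$ and any bounded $b\ge0$.
Then every solution is asymptotically free, and a Wiener-type integral test is
necessary and sufficient for the energy of all solutions to decay.
Without this condition, a strong damping can guide waves to infinity,
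and increasing the damping can destroy the decay.
\end{abstract}
\keywords{Damped wave equation; energy decay; radiation field;
asymptotic completeness; unbounded damping}
\subjclass[2020]{35L20; 35B40; 35P25; 60J65}

\maketitle

\section{Introduction}

Let $N\ge2$, and let $\Omega$ be either $\R^N$ or a connected exterior domain
with smooth boundary. This paper is concerned with the problem
\begin{align}\label{dw}
 \left\{\begin{array}{ll}
 u_{tt}-\Delta u+a(x)u_t=0,&x\in\Omega,\ t>0,\\
 u(x,t)=0,&x\in\pa\Omega,\ t>0,\\
 u(x,0)=u_0(x),\ u_t(x,0)=u_1(x),&x\in\Omega.
 \end{array}\right.
\end{align}
Our only standing assumption is that $a:\R^N\to[0,\infty)$ is Borel measurable
and locally bounded. We write $\pa u=(u_t,\nabla u)$ and
\[
 E(t;u)=\frac12\int_\Omega|\pa u(x,t)|^2\,dx .
\]
Let $\cH$ be the completion of $C_c^\infty(\Omega)^2$ in the energy norm, and let
$\cH_c$ consist of the pairs in $H^1_0(\Omega)\times L^2(\Omega)$ with bounded
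support. Since waves travel with speed at most one, data in $\cH_c$ give a unique
solution in $C([0,\infty);H^1_0)\cap C^1([0,\infty);L^2)$, and
\begin{align}\label{en}
 E(t;u)+\int_0^t\!\!\int_\Omega a\,u_t^2\,dx\,dt'=E(0;u).
\end{align}
The solution map extends to a contraction semigroup $S(t)$ on $\cH$. By a
\emph{solution} we mean any of its orbits, and we put
$E_\infty(u)=\lim_{t\to\infty}E(t;u)$. We ask which dampings absorb all of the
energy, and what the surviving part of a wave looks like when they do not.

A formal computation indicates the answer. Write $x=r\omega$ with $r=|x|$ and
$\omega\in\Sp=S^{N-1}$, and substitute
$u=r^{-(N-1)/2}e^{z(t-r)}W(r,\omega)$ with $z>0$. If the terms $\pa_r^2W$ and
$r^{-2}W$ are neglected, the equation becomes
\[
 \pa_rW=\frac{1}{2zr^2}\Delta_\omega W-\frac{a}{2}W .
\]
This is a heat equation on the sphere in which the radius plays the role of time.
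It suggests that the damping should be integrated along Brownian paths
rather than along rays.

The problem goes back to the 1970s. Mochizuki \cite{Mo76} proved that, for
$\Omega=\R^N$ with $N\neq2$ and $a\le C\lr{x}^{-1-\delta}$, the wave operator
exists and is not zero. Matsumura \cite{Ma77} proved energy decay for bounded
dampings with $a\ge c\lr{x}^{-1}$. Mochizuki and Nakazawa \cite{MoNa96} narrowed
the gap between these conditions by iterated logarithms. These three papers also
allow dependence on time. Kawashita, Nakazawa and Soga \cite{KaNaSo04} and
Nishiyama \cite{Nis09} showed that the energy need not decay, or need not decay
uniformly, when the damping is small only in certain directions.

When $a$ is comparable to $\lr{x}^\alpha$ with $\alpha\ge-1$, much more is known.
Decay rates were found by Todorova and Yordanov \cite{ToYo09} for
$-1<\alpha\le0$, and by Ikehata, Todorova and Yordanov \cite{IkToYo13} for
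$\alpha=-1$. Sobajima and Wakasugi \cite{SoWa18} treated dampings with
$|x|^{-\alpha}a(x)\to a_0>0$ and $\alpha>0$, and proved that solutions behave like
those of $a\,v_t=\Delta v$; see \cite{SoWa22} for higher order expansions when
$-1<\alpha\le0$. Recently Arnal, Gerhat, Royer and Siegl \cite{AGRS26} obtained
sharp rates for rough unbounded dampings which are bounded away from zero.
All these results rest on a pointwise upper or lower bound for $a$.
To our knowledge, neither the existence of the wave operator nor a necessary and
sufficient condition for it to be nonzero was known for a general $a$.

To state our results, we associate with $F\in L^2(\R\times\Sp)$ the outgoing profile
\[
 \bF(t)(r\omega)=r^{-(N-1)/2}F(t-r,\omega)\,(1,-\omega)\in\R^{1+N}.
\]
It is classical \cite{Fr80,Wi75} that the relation
$\|\pa u^+(t)-\bF(t)\|_{L^2(\R^N)}\to0$ defines a bijection between finite-energy
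free waves $u^+$ in $\R^N$ and functions $F\in L^2(\R\times\Sp)$. We therefore call
a solution $u$ \emph{asymptotically free} if $\|\pa u(t)-\bF(t)\|_{L^2(\R^N)}\to0$
for some $F$, where $\pa u$ is extended by zero outside $\Omega$.
Let $B_t$ be a standard Brownian motion in $\R^N$. We call
\begin{align}\label{Sigma}
 \Sigma=\Big\{\omega\in\Sp\,;\ \int_0^\infty a(B_t+t\omega)\,dt<\infty
 \ \text{almost surely}\Big\}
\end{align}
the set of \emph{transparent directions}. The first main result holds for every damping.

\begin{theorem}\label{thm1}
{\rm (i)} For every solution $u$ there is a unique $F\in L^2(\R\times\Sp)$, called
its radiation field, such that
\begin{align}\label{rad}
 \lim_{t\to\infty}\|\pa u(t)-\bF(t)\|_{L^2(|x|>t-\ell)}=0
 \quad\text{for every }\ell\in\R .
\end{align}
Moreover,
\begin{align}\label{defect}
 \lim_{t\to\infty}\frac12\|\pa u(t)-\bF(t)\|_{L^2(\R^N)}^2
 =E_\infty(u)-\|F\|_{L^2}^2 .
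\end{align}
{\rm (ii)} Every radiation field vanishes almost everywhere outside
$\R\times\Sigma$. The translates $F(\cdot-T,\cdot)$, $T\ge0$, of the radiation
fields span a dense subspace of $L^2(\R\times\Sigma)$. If $a$ is bounded, the
radiation fields themselves are dense in $L^2(\R\times\Sigma)$.
\end{theorem}

Thus the wave operator $(u_0,u_1)\mapsto F$ always exists, and it is nonzero if and
only if $|\Sigma|>0$. In that case $E_\infty(u)>0$ for some solution.

The second main result concerns dampings for which there is $K\ge1$ such that
\begin{align}\label{R}
 a(\tau x)\le K\big(a(x)+|x|^{-1}\big)\qquad(x\neq0,\ 1/2\le\tau\le2).
\end{align}
This says that $1+|x|a(x)$ is doubling along each ray. It is automatic on bounded
sets. It permits growth of any polynomial order and imposes nothing on the angular
dependence. Let $D(\omega,\rho)=\{\theta\in\Sp\,;\,|\theta-\omega|<\rho\}$.
For $r\ge1$ and $D=D(\omega,r^{-1/2})$, we define
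\begin{align}\label{Lambda}
 \Lambda(r,\omega)=\inf_{\varphi}\
 \frac{\int_D\big(r^{-2}|\nabla_\theta\varphi|^2+a(r\theta)\varphi^2\big)\,d\theta}
 {\int_D\varphi^2\,d\theta},
\end{align}
where $\varphi$ runs over the nonzero Lipschitz functions on $D$. This is the lowest
Neumann eigenvalue of the Schr\"odinger operator with potential $a$ on a cap of
size $\sqrt r$ in the sphere of radius $r$.

\begin{theorem}\label{thm2}
Assume \eqref{R}. Then every solution is asymptotically free, and
$E_\infty(u)=\|F\|_{L^2}^2$. Up to a null set, $\Sigma$ is the set of $\omega$ for
which $\int_1^\infty\Lambda(r,\omega)\,dr<\infty$. Consequently, the energy of
every solution tends to zero if and only if
\begin{align}\label{wiener}
 \int_1^\infty\Lambda(r,\omega)\,dr=\infty\quad\text{for almost every }\omega\in\Sp .
\end{align}
\end{theorem}

The basic example is the anisotropic version of the damping in \cite{SoWa18}.

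\begin{corollary}\label{cor3}
Let $\alpha\in\R$, let $b\ge0$ be a bounded Borel function on $\Sp$, and suppose that
$c|x|^\alpha b(x/|x|)\le a(x)\le C|x|^\alpha b(x/|x|)$ for large $|x|$, with $c>0$.
Then the conclusions of Theorem \ref{thm2} hold. If $N=2$, the energy of every
solution tends to zero if and only if
\begin{align}\label{marc}
 \int_{\Sp}\frac{b(\theta)}{|\theta-\omega|^{3+2\alpha}}\,d\theta=\infty
 \quad\text{for almost every }\omega\in\Sp .
\end{align}
\end{corollary}

For instance, let $N=2$ and $\alpha>-1$. Let $b$ be the indicator function of the
union, over $j\ge1$, of $2^j$ equally spaced arcs of length $\ep2^{-j}j^{-2}$.
Then \eqref{marc} holds for every $\ep>0$. All the energy is absorbed, although
the damped directions have measure at most $2\ep$.

Some hypothesis such as \eqref{R} is needed in Theorem \ref{thm2}.

\begin{theorem}\label{thm4}
Let $\alpha>-1$ and $\max\{\frac14,\frac{2-\alpha}{6}\}<\beta<\frac12$, and put
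$\mathcal T=\{(x_1,x')\,;\,x_1\ge1,\ |x'|\le x_1^\beta\}$. Suppose that $a=0$ on
$\mathcal T$, that $a\le C\lr{x}^\alpha$ everywhere, and that $a\ge c\lr{x}^\alpha$,
with $c>0$, wherever $\operatorname{dist}(x,\mathcal T)\ge\lr{x}^{-\alpha/2}$.
Then all radiation fields vanish, but $E_\infty(u)>0$ for some solution $u$.
\end{theorem}

\begin{remark}
(i) Theorem \ref{thm4} shows that the term $|x|^{-1}$ in \eqref{R} cannot be
replaced by $|x|^{-\gamma}$ with $\gamma<1$.

(ii) For $a$ as in Theorem \ref{thm4}, the smaller damping $\min\{a,\lr{x}^{-1}\}$
satisfies \eqref{R} and has no transparent direction except possibly $e_1$.
Hence it absorbs all the energy, while $a$ does not. So no criterion which is
monotone in $a$ can characterize energy decay among all dampings. For dampings
violating \eqref{R} we characterize radiation, but we do not characterize decay.
We obtain no rates of decay.

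(iii) If $\int_\Gamma a(x)\lr{x}^{1-N}dx<\infty$ for an open cone $\Gamma$, then
almost every direction of $\Gamma$ is transparent, by \eqref{occ} below. The energy
then fails to decay, however $a$ behaves outside $\Gamma$.
\end{remark}

We now describe the proofs. In Section 2 a weighted energy identity gives a finite
Dirichlet integral for the function $W$ above. The dissipation controls $a|W|^2$ but
not $a|W|$, so the equation for $W$ cannot simply be integrated in $r$. In Section 3
we overcome this by measuring the distance between two values of $W$ with a
function which is flat at $W=0$. This gives strong convergence for every $a$.

In Section 4 we identify the limit for real $z$ by the Feynman--Kac formula. The idea
of studying the amplitude of a resolvent as an $L^2(\Sp)$-valued analytic function,
and of estimating it by a diffusion with drift, is due to Denisov and Kupin
\cite{DeKu12,De19}. In \cite{DeKu12} it gives a sufficient condition for a
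Schr\"odinger operator to have absolutely continuous spectrum. Section 5 turns the
probabilistic condition into \eqref{wiener}. There we adapt the sawtooth argument
from the boundary theory of harmonic functions \cite[Chapter VII]{St70} and its
Brownian version \cite{Br76}.

By \eqref{defect}, it remains to show that no energy falls infinitely far behind
the light cone. This is done in Section 6. We average $W$ over dilations, an
operation compatible with \eqref{R}, and apply to the average the multiplier
$r\pa_r$ known from the $r^p$ method of Dafermos and Rodnianski \cite{DaRo10}.
Theorem \ref{thm4} is proved in Section 7.

The following notation is used throughout. We write $\lr{x}=(1+|x|^2)^{1/2}$ and
$\bpa u=\nabla u+\omega u_t$. The symbols $\|\cdot\|$ and $(\cdot,\cdot)$ without
subscript denote the norm and the inner product of $L^2(\Sp)$. In Sections 2, 3 and 6,
a prime on a function of $(r,\omega)$ means $\pa_r$. Positive constants $c,C$ may
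vary between occurrences. For data in $\cH_c$, we choose $R_0\ge1$ so that their
support and $\R^N\setminus\Omega$ lie in $\{|x|<R_0\}$.

\section{Weighted energy estimates and the Laplace transform}

Let $\cA$ be the generator of $S(t)$. Let $\cC$ be the linear span of the vectors
$\int_0^\infty\chi(t)S(t)f\,dt$ with $\chi\in C_c^\infty((0,\infty))$ and $f\in\cH_c$.
This is a dense subspace of $D(\cA)\cap\cH_c$ which is invariant under $S(t)$ and
$\cA$. In particular it is a core for $\cA$. If $u$ has data in $\cC$, then each
$\pa_t^ku$ is a solution with data in $\cC$.

\begin{lemma}\label{lem_rage}
The space $\cA\cC$ is dense in $\cH$. If $u$ has data in $\cC$, then for every $R>0$
\begin{align}\label{rage}
 \lim_{\sigma\downarrow0}\ \sigma\int_0^\infty e^{-\sigma t}
 \int_{|x|<R}|\pa u|^2\,dx\,dt=0 .
\end{align}
\end{lemma}

\begin{proof}
We complexify $\cH$ and first show that $\cA$ has no eigenvalue $i\lambda$ with
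$\lambda\in\R$. Suppose that $S(t)f=e^{i\lambda t}f$ with $f=(f_0,f_1)$. By density,
\eqref{en} holds as an inequality for all solutions, so $af_1=0$. The equation
then gives $i\lambda\nabla f_0=\nabla f_1$ and $i\lambda f_1=\operatorname{div}\nabla f_0$
in the sense of distributions in $\Omega$. If $\lambda\ne0$, then
$(\Delta+\lambda^2)f_1=0$ with $f_1\in L^2$. Rellich's uniqueness theorem and
analyticity yield $f_1=0$, and so $f=0$. If $\lambda=0$, then $f_1=0$, and $\nabla f_0$
is orthogonal to the gradients of test functions. Again $f=0$.

The mean ergodic theorem now shows that the range of $\cA$ is dense, and hence so is
$\cA\cC$. By the unitary dilation theorem, $(S(t)f,g)_\cH$ agrees for $t\ge0$ with the
Fourier transform of a finite measure. This measure has no atoms, by the mean ergodic
theorem for $e^{-i\lambda t}S(t)$. By Wiener's theorem, the Ces\`aro and Abel means
of $|(S(t)f,g)_\cH|^2$ tend to zero. For data in $\cC$, the functions $\nabla u_t$ and
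$\Delta u=u_{tt}+au_t$ are bounded in $L^2_{\rm loc}(\bar\Omega)$ uniformly in $t$.
By elliptic regularity, $\{\pa u(t)\}_{t\ge0}$ is relatively compact in
$L^2(|x|<R)$. Approximation by projections of finite rank gives \eqref{rage}.
\end{proof}

We use the weight $\Phi_\sigma(x,t)=e^{-2\sigma(t-|x|)}$ with $0<\sigma\le1$.
For data in $\cH_c$ we have $\Phi_\sigma\le e^{2\sigma R_0}$ on the support of $u$.

\begin{lemma}\label{lem_we}
If $u$ has data in $\cH_c$, then
\begin{align}\label{we}
 \frac12\int_\Omega|\pa u|^2\Phi_\sigma\,dx\,\Big|_{t=T}
 +\int_0^T\!\!\int_\Omega\big(\sigma|\bpa u|^2+au_t^2\big)\Phi_\sigma\,dx\,dt
 =\frac12\int_\Omega|\pa u|^2\Phi_\sigma\,dx\,\Big|_{t=0}.
\end{align}
Moreover, the integral
\begin{align}\label{low}
 \int_0^\infty\!\!\int_{|x|>R_0}|x|^{-2}u_t^2\,\Phi_\sigma\,dx\,dt
\end{align}
is finite. For data in $\cC$ it is $o(1/\sigma)$ as $\sigma\downarrow0$.
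\end{lemma}

\begin{proof}
To obtain \eqref{we}, multiply the identity
$\frac12\pa_t|\pa u|^2=\operatorname{div}(u_t\nabla u)-au_t^2$ by $\Phi_\sigma$, and
use $|\pa u|^2+2u_t\,\omega\cdot\nabla u=|\bpa u|^2$. In \eqref{low}, the region
$|x|\ge t/2$ contributes at most $C\int_0^\infty\lr{t}^{-2}E(0;u)\,dt$. In the
remaining region $\Phi_\sigma\le e^{-\sigma t}$, and the part with $|x|>R$ contributes
at most $2E(0;u)/(\sigma R^2)$. The part with $|x|<R$ is handled by \eqref{rage}.
\end{proof}

Let $u$ have data in $\cH_c$. For $r>R_0$ we extend $u$ by zero to $t<0$ and put
\[
 w(s,r,\omega)=r^{(N-1)/2}u(r\omega,s+r),\qquad
 W(z,r,\omega)=\int_\R e^{-zs}w(s,r,\omega)\,ds,
\]
where $z=\sigma+i\lambda$ and $\sigma>0$. Note that $w=0$ for $s<-R_0$. We have
$W=r^{(N-1)/2}e^{zr}U$, where $U=\int_0^\infty e^{-zt}u\,dt\in H^1_0(\Omega)$ solves
$(z^2+za-\Delta)U=u_1+(z+a)u_0$. Hence $W\in H^2_{\rm loc}$ and
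\begin{align}\label{W}
 \cL W-2zW'=zaW,\qquad \cL=\pa_r^2+r^{-2}(\Delta_\omega-c_N),
\end{align}
for $r>R_0$, where $c_N=(N-1)(N-3)/4$. Replacing $u$ by $u_t$ multiplies $W$ by $z$.
We also have
\begin{gather}
 \int_\R\|W(\sigma+i\lambda,r)\|^2\,d\lambda
 =2\pi\int_\R e^{-2\sigma s}\|w(s,r)\|^2\,ds,\label{pl}\\
 r^{N-1}|\bpa u|^2=\Big|w'-\frac{N-1}{2r}w\Big|^2+r^{-2}|\nabla_\omega w|^2,\label{good}
\end{gather}
and the analogues of \eqref{pl} for $W'$, $\nabla_\omega W$ and $\sqrt a\,W$. Put
\[
 e(W)=\|W'\|^2+r^{-2}\|\nabla_\omega W\|^2+r^{-2}\|W\|^2+\|\sqrt a\,W\|^2 .
\]
Since $|z|\ge\sigma$, Lemma \ref{lem_we} implies that for each $\sigma\in(0,1]$
\begin{align}\label{fin}
 \int_\R\int_{R_0}^\infty e(W)\,dr\,d\lambda<\infty .
\end{align}

\section{Existence of the radiation field}

We identify $\mathbb C$ with $\R^2$. For $p,q\in\mathbb C$ we define $\Psi(0,0)=0$ and
\[
 \Psi(p,q)=\kappa|p-q|^2+(1-\kappa)(|p|^2+|q|^2),\qquad
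 \kappa=\frac{4|p|^2|q|^2}{(|p|^2+|q|^2)^2}\in[0,1].
\]

\begin{lemma}\label{lem_psi}
The function $\Psi$ is of class $C^1$ and its gradient is Lipschitz. It satisfies
$\Psi(p,q)\ge\frac12|p-q|^2$, $\Psi(q,q)=0$ and
\[
 |\nabla_p\Psi(p,q)|\le C\min\{|p|,|p-q|\}.
\]
\end{lemma}

\begin{proof}
The regularity holds because $\Psi$ is homogeneous of degree two and smooth away from
the origin of $\R^4$. The lower bound follows from $|p|^2+|q|^2\ge\frac12|p-q|^2$.
Since $\Psi$ attains its minimum $0$ at $p=q$, we have $\nabla_p\Psi(q,q)=0$. The
formula $\Psi=|p|^2+|q|^2-2\kappa\Re(p\bar q)$ gives $\nabla_p\Psi(0,q)=0$. The last
assertion now follows from the Lipschitz property.
\end{proof}

\begin{proposition}\label{prop_conv}
If $u$ has data in $\cH_c$, then $w(\cdot,r,\cdot)$ converges in
$L^2(\R\times\Sp,e^{-2\sigma s}ds\,d\omega)$ as $r\to\infty$, for every $\sigma>0$.
\end{proposition}

\begin{proof}
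We may assume that $\sigma\le1$. Fix $z$ with $\Re z=\sigma$ and fix $\rho>R_0$. Put
$Q=W(\rho)\in H^1(\Sp)$ and $P(r)=\nabla_p\Psi(W(r),Q)$. By Lemma \ref{lem_psi},
\[
 |P|\le C\min\{|W|,|W-Q|\},\quad |P'|\le C|W'|,\quad
 |\nabla_\omega P|\le C(|\nabla_\omega W|+|\nabla_\omega Q|).
\]
We write \eqref{W} as $W'=(2z)^{-1}\cL W-\frac12aW$ and integrate by parts.
Since $P(\rho)=0$, we obtain for $r_1>\rho$
\begin{align*}
 \int_\Sp\Psi(W(r_1),Q)\,d\omega&=\Re\int_\rho^{r_1}(W',P)\,dr\\
 &=\Re\frac{(W'(r_1),P(r_1))}{2z}-\frac12\Re\int_\rho^{r_1}(aW,P)\,dr\\
 &\quad-\Re\frac1{2z}\int_\rho^{r_1}\Big((W',P')
 +\frac{(\nabla_\omega W,\nabla_\omega P)+c_N(W,P)}{r^2}\Big)\,dr .
\end{align*}
The essential point is that $|(aW,P)|\le C\|\sqrt a\,W\|^2$. The left-hand side is at
least $\frac12\|W(r_1)-Q\|^2$, and the boundary term is at most
$C_\sigma\|W'(r_1)\|\|W(r_1)-Q\|$. Therefore
\[
 \|W(r_1)-Q\|^2\le C_\sigma\Big(\|W'(r_1)\|^2+\rho^{-1}\|\nabla_\omega Q\|^2
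 +\int_\rho^\infty e(W)\,dr\Big),
\]
where $C_\sigma$ does not depend on $\lambda$. Given $r_2\ge\rho$, we average over
$r_1\in[r_2,r_2+1]$ and use $\|W(r_1)-W(r_2)\|^2\le\int_{r_2}^{r_2+1}\|W'\|^2dr$.
This gives
\[
 \sup_{r_2\ge\rho}\|W(r_2)-W(\rho)\|^2\le C_\sigma\Big(\rho^{-1}\|\nabla_\omega W(\rho)\|^2
 +\int_\rho^\infty e(W)\,dr\Big).
\]
By \eqref{fin}, the integral of the right-hand side with respect to $\lambda$ tends
to zero along a sequence $\rho\to\infty$. The assertion follows from \eqref{pl}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1} {\rm (i)}]
Suppose first that the data belong to $\cC$ or to $C_c^\infty(\Omega)^2$. Then $u_t$
is a solution with data in $\cH_c$. By Proposition \ref{prop_conv},
$\pa_sw(\cdot,r,\cdot)$ converges in all the weighted spaces to a function $F$, which
vanishes for $s<-R_0$. In particular, for $\Re z>0$,
\begin{align}\label{Fhat}
 \widehat F(z,\cdot):=\int_\R e^{-zs}F(s,\cdot)\,ds=\lim_{r\to\infty}zW(z,r,\cdot)
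 \quad\text{in }L^2(\Sp).
\end{align}
For $\ell>0$ and large $T$ we have
\begin{align*}
 \int_T^{T+1}\|\pa u(t)-\bF(t)\|_{L^2(|x|>t-\ell)}^2\,dt
 &\le C\int_{T-\ell}^{T+1+R_0}\!\!\int_{-R_0}^{\ell}\|\pa_sw(s,r)-F(s)\|^2\,ds\,dr\\
 &\quad+Ce^{2\ell}\int_T^{T+1}\!\!\int_\Omega|\bpa u|^2\Phi_1\,dx\,dt .
\end{align*}
Both terms tend to zero as $T\to\infty$, the second by \eqref{we}. Since
\begin{align}\label{normF}
 \|\bF(t)\|_{L^2(|x|>t-\ell)}^2=2\int_{-\infty}^\ell\|F(s)\|^2\,ds\qquad(t>\ell),
\end{align}
it follows that $\|F\|_{L^2}^2\le E_\infty(u)$. Both $\pa u(t)$ and $\bF(t)$ are
uniformly continuous in $t\ge0$ with values in $L^2(\R^N)$. Hence the convergence of
the time averages, with $\ell+1$ in place of $\ell$, implies \eqref{rad}.

The map $(u_0,u_1)\mapsto F$ is linear and $\|F\|_{L^2}^2\le E(0;u)$. It therefore
extends to $\cH$, and \eqref{rad} persists. Uniqueness follows from \eqref{normF}.
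Finally, $\|\bF(t)\|_{L^2(|x|<t-\ell)}$ is small for large $\ell$, uniformly in $t$.
So \eqref{rad} implies $(\pa u(t),\bF(t))_{L^2(\R^N)}\to2\|F\|_{L^2}^2$, which gives
\eqref{defect}.
\end{proof}

\section{Related elliptic problem: transparent directions}

In this section $z>0$ is real. Let $G_z(x)=G_z(|x|)$ be the kernel of
$(z^2-\Delta)^{-1}$ in $\R^N$, and put
\[
 j_z(r)=\int_\Sp e^{zr\theta\cdot\omega}\,d\theta,\qquad
 k_r(\theta,\omega)=\frac{e^{zr\theta\cdot\omega}}{j_z(r)} .
\]
As $r\to\infty$, the standard asymptotics of Bessel functions give
\begin{align}\label{bessel}
 G_z(r)\sim\frac1{2z}\Big(\frac{z}{2\pi r}\Big)^{\frac{N-1}2}e^{-zr},\qquad
 j_z(r)\sim\Big(\frac{2\pi}{zr}\Big)^{\frac{N-1}2}e^{zr}.
\end{align}
Since $1-\theta\cdot\omega=|\theta-\omega|^2/2$, the probability density
$k_r(\cdot,\omega)$ concentrates at $\omega$, and
\begin{align}\label{klow}
 k_r(\theta,\omega)\ge c\,r^{(N-1)/2}\qquad(r\ge1,\ |\theta-\omega|\le r^{-1/2}).
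\end{align}
Let $X_t^x=x+B_t+zt\omega$. We denote by $\Sigma_z$ the set of $\omega$ for which
$\int_0^\infty a(X^0_t)\,dt<\infty$ almost surely, so that $\Sigma_1=\Sigma$. We put
\[
 \phi_{z,\omega}(x)=\Ex\exp\Big(-\frac z2\int_0^\infty a(X_t^x)\,dt\Big).
\]

\begin{lemma}\label{lem_01}
If $\omega\notin\Sigma_z$, then $\phi_{z,\omega}\equiv0$. If $\omega\in\Sigma_z$, then
\[
 \lim_{r\to\infty}\int_\Sp\big(1-\phi_{z,\omega}(r\theta)\big)k_r(\theta,\omega)\,d\theta=0 .
\]
\end{lemma}

\begin{proof}
Let $p(x)$ be the probability that $\int_0^\infty a(X_t^x)\,dt<\infty$. Since $a$ is
locally bounded, $p(x)=\Ex\,p(X_t^x)$ for all $t>0$. Differentiating the Gaussian
kernel gives $|\nabla p|\le Ct^{-1/2}$, so $p$ is constant. By L\'evy's zero-one law
the constant is $0$ or $1$. This proves the first assertion.

Let $\tau_r$ be the first time at which $|X_t^0|=r$. By the Cameron--Martin formula,
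the direction of $X^0_{\tau_r}$ has density $k_r(\cdot,\omega)$. The strong Markov
property gives
\[
 \int_\Sp\phi_{z,\omega}(r\theta)k_r(\theta,\omega)\,d\theta
 =\Ex\exp\Big(-\frac z2\int_{\tau_r}^\infty a(X_t^0)\,dt\Big),
\]
and this tends to $1$ if $\omega\in\Sigma_z$.
\end{proof}

By the Feynman--Kac formula (see \cite{Si05}), the inverse of $z^2+za-\Delta$ in
$\R^N$ is the symmetric operator
\[
 G_z^af(x)=\frac12\,\Ex\int_0^\infty
 \exp\Big(-\frac{z^2t}2-\frac z2\int_0^ta(x+B_{t'})\,dt'\Big)f(x+B_t)\,dt .
\]
This makes sense for every Borel function $f\ge0$, and
$G_z*f=G_z^af+G_z*(zaG_z^af)$.

\begin{lemma}\label{lem_amp}
Let $0\le f\in C_c^\infty(\R^N)$. Then
\[
 \lim_{r\to\infty}\frac{G_z^af(r\omega)}{G_z(r)}
 =\int_{\R^N}f(y)e^{z\omega\cdot y}\phi_{z,\omega}(y)\,dy\quad\text{in }L^1(\Sp).
\]
\end{lemma}

\begin{proof}
Put $U=G_z^af$ and $e_\omega(y)=e^{z\omega\cdot y}$. The Cameron--Martin formula gives
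\[
 G_z^a(zae_\omega)(x)=e_\omega(x)\,\Ex\int_0^\infty\frac z2a(X_t^x)
 e^{-\frac z2\int_0^ta(X^x_{t'})dt'}dt=e_\omega(x)\big(1-\phi_{z,\omega}(x)\big).
\]
By the symmetry of $G_z^a$,
\begin{align}\label{sym}
 \int zaUe_\omega\,dy=\int fe_\omega(1-\phi_{z,\omega})\,dy .
\end{align}
Integrating in $\omega$, we see that $\int aU\,j_z(|y|)\,dy<\infty$.

For each $y$ we have $G_z(r\omega-y)/G_z(r)\to e_\omega(y)$ uniformly in $\omega$.
The mean value property of $z^2-\Delta$ gives
\[
 \int_\Sp G_z(r\omega-y)\,d\omega=G_z(\max\{r,|y|\})\,j_z(\min\{r,|y|\})\le G_z(r)j_z(|y|).
\]
Since $U=G_z*(f-zaU)$, dominated convergence in $y$ shows that
$U(r\omega)/G_z(r)\to\int(f-zaU)e_\omega\,dy$ in $L^1(\Sp)$. It remains to apply
\eqref{sym}.
\end{proof}

We also need the maximum principle in the following form. Let $O$ be $\R^N$ or a smooth
exterior domain, and let $v\in L^2(O)\cap H^1_{\rm loc}(\bar O)$ satisfy
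$(z^2+za-\Delta)v\le0$ in $O$ and $v\le0$ on $\pa O$. Then $v\le0$. To see this, test
with $\chi(x/n)^2v_+$, where $\chi$ is a cut-off function, and let $n\to\infty$.

\begin{proof}[Proof of Theorem \ref{thm1} {\rm (ii)}]
Fix a nonzero $f_*\ge0$ in $C_c^\infty(\R^N)$ and put $U_*=G_z^af_*$. This function is
positive and continuous.

\smallskip\noindent{\bf Step 1.}
Let $u$ have data in $\cC$. Outside a ball, its Laplace transform $U$ is continuous and
solves the homogeneous equation. By the maximum principle, $|U|\le CU_*$ for large
$|x|$. Hence \eqref{Fhat} and Lemmas \ref{lem_01} and \ref{lem_amp} give
\begin{align}\label{van}
 \widehat F(z,\omega)=0\quad\text{for almost every }\omega\notin\Sigma_z .
\end{align}

\noindent{\bf Step 2.}
Let $g\in C_c^\infty(\R)$ and $h\in C^\infty(\Sp)$ be nonnegative. For large $T$, let
$F_T$ be the radiation field of the solution with data $(0,f_T)$, where
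\[
 f_T(r\theta)=r^{-(N-1)/2}g(T-r)h(\theta).
\]
The functions $F_T(\cdot-T,\cdot)$ are bounded in $L^2$ and vanish for $s<-\ell$, with
$\ell$ independent of $T$. Let $F_*$ be a weak limit along a sequence $T\to\infty$.

Suppose that $\Omega=\R^N$. Then $U=G_z^af_T$. By \eqref{Fhat}, \eqref{bessel} and
Lemma \ref{lem_amp},
\[
 e^{-zT}\widehat F_T(z,\omega)=\int\Big(\frac12+o(1)\Big)g(T-r)e^{-z(T-r)}
 \int_\Sp h(\theta)\phi_{z,\omega}(r\theta)k_r(\theta,\omega)\,d\theta\,dr .
\]
If $\Omega$ is an exterior domain, then $G_z^af_T-U$ solves the homogeneous equation in
$\Omega$, and its boundary values are nonnegative and bounded uniformly in $T$. So
$0\le G_z^af_T-U\le CU_*$, and the same formula holds with an error $O(e^{-zT})$.
In both cases Lemma \ref{lem_01} yields, for every $z>0$,
\begin{align}\label{Fstar}
 \widehat F_*(z,\cdot)=\tfrac12\,\widehat g(z)\,h\,\one_{\Sigma_z}\quad\text{in }L^2(\Sp).
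\end{align}

\noindent{\bf Step 3.}
Take $h=1$ and $g\ne0$. The left-hand side of \eqref{Fstar} is analytic in $z$, and
$\widehat g(z)>0$. Hence $z\mapsto\one_{\Sigma_z}\in L^2(\Sp)$ is locally Lipschitz,
which means that $|\Sigma_z\triangle\Sigma_{z'}|\le C|z-z'|^2$ locally. Dividing
$[z,z']$ into many equal parts and using the triangle inequality, we find that
$|\Sigma_z\triangle\Sigma_{z'}|=0$. Thus $\Sigma_z=\Sigma$ up to a null set for every $z>0$.

By \eqref{van} and the uniqueness of the Laplace transform, $F=0$ outside
$\R\times\Sigma$ for data in $\cC$. By density this holds for all data. In the same way,
\eqref{Fstar} gives $F_*=\frac12g(s)h(\omega)\one_\Sigma(\omega)$. These functions span
a dense subspace of $L^2(\R\times\Sigma)$, and closed subspaces are weakly closed. This
proves the second assertion. If $a$ is bounded, then $S(t)$ is a group, and
$F(\cdot-T,\cdot)$ is the radiation field for the data $S(-T)(u_0,u_1)$.
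\end{proof}

\section{A Wiener-type criterion}

In this section $z=1$. We write $D=D(\omega,r^{-1/2})$, so that $|D|$ is comparable to
$r^{-(N-1)/2}$. The process $X^0$ has occupation density $2G_1(y)e^{\omega\cdot y}$.
One half of the criterion needs no assumption on $a$.

\begin{proposition}\label{prop_nec}
If $\omega\in\Sigma$, then $\int_1^\infty\Lambda(r,\omega)\,dr<\infty$.
\end{proposition}

\begin{proof}
The function $\phi=\phi_{1,\omega}$ takes values in $[0,1]$ and is a weak solution of
$\Delta\phi+2\omega\cdot\nabla\phi=a\phi$. It therefore belongs to $W^{2,p}_{\rm loc}$
for all $p<\infty$, and
\[
 \big(\tfrac12\Delta+\omega\cdot\nabla\big)\phi^2=|\nabla\phi|^2+a\phi^2 .
\]
It\^o's formula gives $\Ex\int_0^\infty(|\nabla\phi|^2+a\phi^2)(X_t^0)\,dt\le1$. At
$y=r\theta$ with $r\ge1$ and $\theta\in D$, the occupation density is at least
$cr^{-(N-1)/2}$. Using $\phi(r\,\cdot)$ as a test function in \eqref{Lambda}, we obtain
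\[
 \int_1^\infty\Lambda(r,\omega)\Big(\avg\phi(r\theta)^2\,d\theta\Big)\,dr<\infty .
\]
The average tends to $1$ by Lemma \ref{lem_01} and \eqref{klow}, and $\Lambda$ is
locally bounded in $r$.
\end{proof}

Under \eqref{R}, we write $a=a^\flat+a^\sharp$ with $a^\flat=a\one_{\{|x|a(x)\le4K\}}$.
Since $a(x)\le Ka(\tau x)+2K/|x|$ for $1/2\le\tau\le2$, we have
\begin{align}\label{split}
 a^\flat(x)\le4K/|x|,\qquad a^\sharp(x)\le2Ka(\tau x)\quad(1/2\le\tau\le2).
\end{align}
In \eqref{Lambda} we may assume that $\varphi\ge0$ and that $\varphi^2$ has mean $1$ on
$D$. Let $Q(\varphi)$ denote the quotient in \eqref{Lambda}, and let $\bar\varphi\in[0,1]$
be the mean of $\varphi$. The Poincar\'e inequality gives
\begin{align}\label{poin}
 \avg(\varphi-1)^2\,d\theta=2(1-\bar\varphi)\le2(1-\bar\varphi^2)\le Cr\,Q(\varphi).
\end{align}
Combining this with $a^\flat\le2a\varphi^2+8Kr^{-1}(\varphi-1)^2$, we obtain
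\begin{align}\label{flat}
 \avg a^\flat(r\theta)\,d\theta\le C\Lambda(r,\omega).
\end{align}

\begin{proposition}\label{prop_suf}
Assume \eqref{R}. Then almost every $\omega$ with
$\int_1^\infty\Lambda(r,\omega)\,dr<\infty$ belongs to $\Sigma$.
\end{proposition}

\begin{proof}
It suffices to show that almost every point of a Borel set $A\subset\Sp$ is in $\Sigma$
whenever $\int_A\int_1^\infty\Lambda\,dr\,d\omega<\infty$.

\smallskip\noindent{\bf Step 1.}
For each $R=2^k$, $k\ge0$, we cover $\Sp$ by caps $D_{ki}$ of radius $R^{-1/2}/8$ with
uniformly bounded overlap. We call the cell
$C_{ki}=\{r\theta\,;\,R\le r<2R,\ \theta\in D_{ki}\}$ \emph{good} if
$|A\cap D_{ki}|\ge\frac12|D_{ki}|$, and \emph{bad} otherwise. For a good cell we put
\[
 \ep_{ki}=2^{-k}|D_{ki}|+\int_{A\cap D_{ki}}\int_R^{2R}\Lambda(r,\omega)\,dr\,d\omega .
\]
Then $\sum\ep_{ki}<\infty$. If $\omega\in D_{ki}$ and $R\le r<2R$, the cap
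$D(\omega,r^{-1/2})$ contains the doubled cap $2D_{ki}$ and has comparable measure. Hence
\eqref{flat} gives $\int_{C_{ki}}a^\flat|x|^{1-N}dx\le C\ep_{ki}$.

Next we choose $r_*\in[R,2R)$, $\omega_*\in A\cap D_{ki}$ and a normalized test function
$\varphi\ge0$ for $\Lambda(r_*,\omega_*)$ such that $R|D_{ki}|Q(\varphi)\le C\ep_{ki}$.
Let $v_{ki}=\chi\,(1-\varphi)$, where $\chi\in C_c^\infty(2D_{ki})$, $0\le\chi\le1$,
$\chi=1$ on $D_{ki}$ and $|\nabla\chi|\le CR^{1/2}$. By \eqref{poin},
\begin{align}\label{cap}
 \|v_{ki}\|^2+R^{-1}\|\nabla_\theta v_{ki}\|^2\le C\ep_{ki}.
\end{align}
Let $O_{ki}=\{r\theta\in C_{ki}\,;\,v_{ki}(\theta)\ge1/2\}$. On $C_{ki}\setminus O_{ki}$
we have $\varphi>1/2$, so that $a^\sharp(r\theta)\le8Ka(r_*\theta)\varphi(\theta)^2$ by
\eqref{split}. We conclude that
\begin{align}\label{rest}
 \int_{C_{ki}\setminus O_{ki}}a(x)|x|^{1-N}\,dx\le C\ep_{ki}.
\end{align}

\noindent{\bf Step 2.}
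Let $\Xi_t=B_t+t\xi$, where $\xi$ is uniformly distributed on $\Sp$ and independent of
$B$. By \eqref{bessel}, the occupation density of $\Xi$ satisfies
\begin{align}\label{occ}
 2|\Sp|^{-1}G_1(y)j_1(|y|)\le C|y|^{1-N}\qquad(|y|\ge1).
\end{align}
By \eqref{rest}, the integral of $a(\Xi_t)$ over the times spent in
$\bigcup_{\rm good}(C_{ki}\setminus O_{ki})$ is almost surely finite. We show that,
almost surely on $\{\xi\in A\}$, the path stays in this set for all large $t$. By
Fubini's theorem, this will finish the proof.

By the Cameron--Martin formula, the conditional density of $\xi$ given the path of $\Xi$
up to time $t$ is $k_{|\Xi_t|}(\cdot,\Xi_t/|\Xi_t|)$. If $\Xi_t$ lies in a bad cell,
\eqref{klow} shows that the conditional probability of $\{\xi\notin A\}$ is at least a
fixed $c>0$. This conditional probability is a continuous martingale for $t>0$. It
converges to $\one_{\{\xi\notin A\}}$, because $\xi=\lim\Xi_t/t$. So on $\{\xi\in A\}$
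the path eventually avoids all bad cells.

It remains to show that $\Xi$ meets only finitely many of the sets $O_{ki}$. Up to time
$t$, the law of $\Xi$ has density $e^{-t/2}j_1(|B_t|)/|\Sp|$ with respect to Wiener
measure, and this density depends only on the radial part. Hence the skew-product
representation of Brownian motion \cite[Section 7.15]{ItMc} carries over to $\Xi$. That is,
\[
 \Xi_t=|\Xi_t|\,\Theta\Big(\int_1^t|\Xi_{t'}|^{-2}dt'\Big)\qquad(t\ge1),
\]
where $\Theta$ is a stationary Brownian motion on $\Sp$ independent of $|\Xi|$. The
Lyons--Zheng decomposition \cite[Section 5.7]{FOT} writes the increments of $v(\Theta)$
in terms of a forward and a backward martingale. With Doob's inequality it gives
\[
 \Ex\sup_{0\le s\le\delta}v(\Theta(s))^2\le C\big(\|v\|^2+\delta\|\nabla_\theta v\|^2\big)
\]
for Lipschitz $v$. We condition on $|\Xi|$. Since $|\Xi_t|/t\to1$, for large $k$ the
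times with $2^k\le|\Xi_t|<2^{k+1}$ correspond to arguments of $\Theta$ in an interval of
length at most $8\cdot2^{-k}$. By \eqref{cap}, the conditional probability of meeting
$O_{ki}$ is then at most $C\ep_{ki}$. The Borel--Cantelli lemma gives the claim.
\end{proof}

\section{Proof of the asymptotic completeness}

We assume \eqref{R} in this section. The main step is the following estimate for
\eqref{W}.

\begin{proposition}\label{prop_main}
There are $\sigma_0\in(0,1]$ and $C>0$, depending only on $N$ and $K$, with the following
property. Let $0<\sigma=\Re z\le\sigma_0$ and $R>R_0$. If $W\in H^2_{\rm loc}$ solves
\eqref{W} and $\int_{R}^\infty e(W)\,dr<\infty$, then
\begin{align}\label{main}
 &\sigma\int_{R+1}^\infty\big(\|W'\|^2+r^{-2}\|\nabla_\omega W\|^2\big)\,dr
 \le C(1+|z|^4)\int_R^\infty\|\sqrt a\,W\|^2\,dr\\
 &\qquad\qquad+C_R\,\sigma(1+|z|^4)\Big(\int_R^{R+1}\|W'\|^2\,dr
 +\int_R^\infty r^{-2}\|W\|^2\,dr\Big),\nonumber
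\end{align}
where $C_R$ depends only on $N$, $K$ and $R$.
\end{proposition}

\begin{proof}
Let $\zeta(r)$ be smooth, with $0\le\zeta\le1$, $\zeta=0$ for $r\le R$ and $\zeta=1$ for
$r\ge R+1$. Then $Z=\zeta W$ satisfies, on $(0,\infty)\times\Sp$,
\[
 \cL Z-2zZ'=f:=zaZ+g,\qquad g=2\zeta'W'+(\zeta''-2z\zeta')W .
\]
Fix $\rho>R+1$. We denote by $\|\cdot\|_\rho$ and $(\cdot,\cdot)_\rho$ the norm and the
inner product of $L^2((0,\rho)\times\Sp,dr\,d\omega)$, and we put
$\cE(v)=\|v'\|_\rho^2+\|r^{-1}\nabla_\omega v\|_\rho^2$.

\smallskip\noindent{\bf Step 1 (averaging over dilations).}
For $k=0,1,2$ we define
\[
 T_kv(r)=\frac1\sigma\int_0^1\tau^{1/\sigma+k-1}v(\tau r)\,d\tau .
\]
On functions vanishing near $r=0$, this is the inverse of $1+k\sigma+\sigma r\pa_r$. We have
\[
 (T_0v)'=T_1v',\quad \cL T_0=T_2\cL,\quad T_1-T_2=\sigma T_2T_1,\quad
 T_2(r^{-1}v)=r^{-1}T_1v .
\]
Put $m=a+1/r$. Each of the weights $\mu=1,\ r^{\pm2},\ m^{-1}$ changes by a bounded factor
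when $r$ is multiplied by a number in $[1/2,2]$. Hence
$\|\mu^{1/2}v(\tau\,\cdot)\|_\rho\le C\tau^{-n}\|\mu^{1/2}v\|_\rho$ for $0<\tau\le1$, with
$n$ depending only on $K$. By Minkowski's inequality,
\begin{align}\label{Tb}
 \|\mu^{1/2}T_kv\|_\rho\le C\|\mu^{1/2}v\|_\rho\qquad(\sigma\le\sigma_0),
\end{align}
uniformly in $\rho$. We now set
\[
 Y=T_0Z,\qquad V=Z-Y=\sigma rY' .
\]
Both functions vanish for $r\le R$. The relations above give
$(T_1-T_2)Z'=\sigma T_2Y'=r^{-1}T_1V$, and therefore
\begin{align}
 \cL Y-2zY'&=-2zr^{-1}T_1V+T_2f,\label{eqY}\\
 \cL V-2zV'&=2zr^{-1}T_1V+f-T_2f.\label{eqV}
\end{align}

\noindent{\bf Step 2 (two multipliers).}
We multiply \eqref{eqV} by $\bar z\bar V$, integrate, and take the real part. This gives
\begin{align*}
 &\sigma\cE(V)+\sigma c_N\|r^{-1}V\|_\rho^2+2|z|^2\Re(r^{-1}T_1V,V)_\rho\\
 &\qquad=\Re\bar z\,(V'(\rho),V(\rho))-|z|^2\|V(\rho)\|^2-\Re\bar z\,(f-T_2f,V)_\rho .
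\end{align*}
Since $V=(1+\sigma)T_1V+\sigma r(T_1V)'$, we have
$\Re(r^{-1}T_1V,V)_\rho\ge\|r^{-1/2}T_1V\|_\rho^2$. Hence
\begin{align}\label{m1}
 \sigma\cE(V)+2|z|^2\|r^{-1/2}T_1V\|_\rho^2
 \le\tfrac14\|V'(\rho)\|^2+C\sigma\|r^{-1}V\|_\rho^2+|z|\,|(f-T_2f,V)_\rho| .
\end{align}
Next we multiply \eqref{eqY} by $\bar V=\sigma r\bar Y'$. Since
$\Re z\,(Y',V)_\rho=\|r^{-1/2}V\|_\rho^2$, we obtain
\begin{align*}
 \frac\sigma2\cE(Y)+2\|r^{-1/2}V\|_\rho^2
 &=\frac\sigma2\Big(\rho\|Y'(\rho)\|^2-\frac{\|\nabla_\omega Y(\rho)\|^2}{\rho}\Big)
 -\sigma c_N\Re(r^{-1}Y,Y')_\rho\\
 &\quad+2\Re z\,(r^{-1}T_1V,V)_\rho-\Re(T_2f,V)_\rho .
\end{align*}
The term containing $T_1V$ is at most
$|z|^2\|r^{-1/2}T_1V\|_\rho^2+\|r^{-1/2}V\|_\rho^2$. We add \eqref{m1}, and use
$\cE(Z)\le2\cE(Y)+2\cE(V)$ and \eqref{Tb}. With
$b(\rho)=\|V'(\rho)\|^2+\rho\|Y'(\rho)\|^2$, the result is
\begin{align}\label{m2}
 \sigma\cE(Z)+\|r^{-1/2}V\|_\rho^2
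 &\le Cb(\rho)+C\sigma\|r^{-1}Z\|_\rho^2\\
 &\quad+C(1+|z|)\big(|(f,V)_\rho|+|(T_2f,V)_\rho|\big).\nonumber
\end{align}

\noindent{\bf Step 3 (the damping term).}
We claim that
\begin{align}\label{mV}
 \|m^{1/2}V\|_\rho\le C\big(\|\sqrt a\,Z\|_\rho+\|r^{-1/2}V\|_\rho\big).
\end{align}
Indeed,
\[
 Y(r)=2^{-1/\sigma}Y(r/2)+\frac1\sigma\int_{1/2}^1\tau^{1/\sigma-1}Z(\tau r)\,d\tau ,
\]
so the second inequality in \eqref{split} gives
\[
 \|\sqrt{a^\sharp}\,Y\|_\rho\le C2^{-1/\sigma}\|\sqrt a\,Y\|_\rho+C\|\sqrt a\,Z\|_\rho
 \le C2^{-1/\sigma}\|m^{1/2}V\|_\rho+C\|\sqrt a\,Z\|_\rho .
\]
Since $m\le a^\sharp+C/r$ and $V=Z-Y$, the claim follows for small $\sigma_0$.

By \eqref{Tb}, $V=\sigma rT_1Z'$ and $m^{-1/2}a\le\sqrt a$, we have
\[
 |(f,V)_\rho|+|(T_2f,V)_\rho|
 \le C|z|\,\|\sqrt a\,Z\|_\rho\|m^{1/2}V\|_\rho+C\sigma\|rg\|_\rho\|Z'\|_\rho .
\]
We insert this and \eqref{mV} in \eqref{m2}. Young's inequality then gives
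\[
 \sigma\cE(Z)\le Cb(\rho)+C\sigma\|r^{-1}Z\|_\rho^2+C\sigma(1+|z|^2)\|rg\|_\rho^2
 +C(1+|z|^4)\|\sqrt a\,Z\|_\rho^2 .
\]
By \eqref{Tb}, the function $\|V'\|^2+\|Y'\|^2$ is integrable on $(0,\infty)$. Hence
$b(\rho)\to0$ along a sequence $\rho\to\infty$, and \eqref{main} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $u=v_t$, where $v$ has data in $\cC$. By Lemma \ref{lem_rage}, the data of such
solutions are dense in $\cH$. By \eqref{fin}, Proposition \ref{prop_main} applies for
almost every $\lambda$. We integrate \eqref{main} in $\lambda$ and use \eqref{pl} and
\eqref{good}. This gives
\begin{align*}
 \sigma\int_0^\infty\!\!\int_\Omega|\bpa u|^2\Phi_\sigma\,dx\,dt
 &\le C\int_0^\infty\!\!\int_{|x|>R}a\,(u^2+u_{tt}^2)\,\Phi_\sigma\,dx\,dt\\
 &\quad+C_R\,\sigma\sum_{k=0}^2\int_0^\infty\!\!\int_{|x|<R+1}
 |\pa\pa_t^ku|^2\Phi_\sigma\,dx\,dt\\
 &\quad+C_R\,\sigma\sum_{k=0}^2\int_0^\infty\!\!\int_{|x|>R}
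 |x|^{-2}|\pa_t^ku|^2\Phi_\sigma\,dx\,dt .
\end{align*}
The last two sums tend to zero as $\sigma\downarrow0$, by Lemmas \ref{lem_rage} and
\ref{lem_we} applied to the time derivatives of $v$. The function $a(u^2+u_{tt}^2)$ is
integrable over $\Omega\times(0,\infty)$, by \eqref{en} for $v$ and $v_{tt}$. Since $C$
does not depend on $R$, we may let $\sigma\downarrow0$ and then $R\to\infty$. We obtain
\begin{align}\label{flux}
 \lim_{\sigma\downarrow0}\ \sigma\int_0^\infty\!\!\int_\Omega|\bpa u|^2\Phi_\sigma\,dx\,dt=0 .
\end{align}

Now let $T\to\infty$ in \eqref{we}. We use \eqref{rad} in the region $|x|>T-\ell$ and the
bound $\Phi_\sigma\le e^{-2\sigma\ell}$ in its complement. This gives
\[
 \int_\R e^{-2\sigma s}\|F(s)\|^2ds
 +\int_0^\infty\!\!\int_\Omega\big(\sigma|\bpa u|^2+au_t^2\big)\Phi_\sigma\,dx\,dt
 =\frac12\int_\Omega|\pa u(x,0)|^2e^{2\sigma|x|}\,dx .
\]
Letting $\sigma\downarrow0$ and using \eqref{flux} and \eqref{en}, we find that
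$\|F\|_{L^2}^2=E_\infty(u)$. Both sides are continuous functions of the data in $\cH$, so
the identity holds for all solutions. By \eqref{defect}, every solution is asymptotically
free. By Theorem \ref{thm1} (ii), the energy of every solution tends to zero if and only
if $|\Sigma|=0$. Propositions \ref{prop_nec} and \ref{prop_suf} complete the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor3}]
The condition \eqref{R} clearly holds. Let $N=2$, and put
$M(r)=r|D|^{-1}\int_Da(r\theta)\,d\theta$. A constant test function gives
$r\Lambda\le M$. On the arc $D$, a normalized test function $\varphi\ge0$ takes the value
$1$ somewhere, so $\sup_D|\varphi-1|^2\le Cr\,Q(\varphi)$. Hence $r\Lambda\ge c\min\{1,M\}$.

For large $r$, the function $M(r)$ is comparable to $r^{3/2+\alpha}\int_Db\,d\theta$, so
$M(r')\ge cM(r)$ for $r/2\le r'\le r$. Therefore $\int^\infty\min\{1,M\}\,dr/r<\infty$
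forces $M(r)\to0$. It follows that $\int^\infty\Lambda\,dr$ is finite if and only if
\[
 \int_1^\infty r^{1/2+\alpha}\int_{|\theta-\omega|<r^{-1/2}}b(\theta)\,d\theta\,dr<\infty .
\]
By Fubini's theorem, this holds if and only if the integral in \eqref{marc} is finite.
(For $\alpha<-1$ both integrals are always finite.)
\end{proof}

\section{Waves guided by a strong damping}

\begin{proof}[Proof of Theorem \ref{thm4}]
If $\omega\ne e_1$, then almost surely $a(B_t+t\omega)\ge ct^\alpha$ for large $t$. Hence
$\Sigma\subset\{e_1\}$, and all radiation fields vanish by Theorem \ref{thm1}. We
construct a complex-valued solution with $E_\infty>0$. Its real or imaginary part then has
the same property.

\smallskip\noindent{\bf Step 1 (an approximate solution).}
We write $x=(\xi,x')$ and $n=N-1$, and put $\varrho=\xi^\beta$ and
$\delta=\xi^{-\alpha/2}$. A dot denotes $d/d\xi$. For $\xi\ge1$ the assumptions give
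$\delta\le\varrho$ and $\varrho\dot\varrho\le1$. Let $\varphi\ne0$ be a smooth radial
solution of $-\Delta\varphi=\mu\varphi$ in $\R^n$, with $\mu>0$, which vanishes on the unit
sphere. For $1\le\lambda\le2$ we define
\[
 A_\lambda(x)=\varrho^{-n/2}\varphi\Big(\frac{x'}\varrho\Big)
 \exp\Big(\frac{i\lambda\dot\varrho}{2\varrho}|x'|^2
 -\frac{i\mu}{2\lambda}\int_1^\xi\varrho^{-2}\,d\xi'\Big).
\]
A direct computation gives
\[
 e^{-i\lambda\xi}(\Delta+\lambda^2)(e^{i\lambda\xi}A_\lambda)
 =\pa_\xi^2A_\lambda-\lambda^2\frac{\ddot\varrho}\varrho|x'|^2A_\lambda .
\]
For $|x'|\le6\varrho$ the right-hand side is $O(\xi^{-1-\ep}\varrho^{-n/2})$, where
$\ep=\min\{4\beta-1,1-2\beta\}>0$. In this bound and in the bounds for $A_\lambda$, each
derivative in $\lambda$ costs at most a factor $C\xi^{1-2\beta}$.

Let $\chi_1=\chi((|x'|-\varrho)/\delta)$, where $\chi$ is smooth, $\chi=1$ on $(-\infty,4]$
and $\chi=0$ on $[5,\infty)$. Let $\chi_0(\xi)$ be smooth, with $\chi_0=0$ for $\xi\le\xi_0$
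and $\chi_0=1$ for $\xi\ge\xi_0+1$, where $\xi_0$ is large. For a nonzero
$h\in C_c^\infty((1,2))$ we put
\[
 v(x,t)=\int h(\lambda)e^{i\lambda(\xi-t)}\chi_0\chi_1A_\lambda(x)\,d\lambda .
\]
Integration by parts in $\lambda$ shows that $v$ and its derivatives decrease rapidly in
$x$, locally uniformly in $t$.

\smallskip\noindent{\bf Step 2 (the error).}
Consider the layer $L=\{\xi\ge\xi_0,\ \varrho\le|x'|\le\varrho+5\delta\}$. Since $\varphi$
vanishes on the unit sphere, we have in $L$
\begin{gather*}
 |A_\lambda|\le C\delta\varrho^{-1-n/2},\quad|\nabla_{x'}A_\lambda|\le C\varrho^{-1-n/2},\quad
 |\pa_\xi(e^{i\lambda\xi}A_\lambda)|\le C(\delta+\dot\varrho)\varrho^{-1-n/2},\\
 |\nabla_{x'}\chi_1|\le C\delta^{-1},\quad|\pa_\xi\chi_1|\le C\dot\varrho\,\delta^{-1},\quad
 |\Delta\chi_1|\le C\delta^{-2}.
\end{gather*}
Thus $[\Delta,\chi_1](e^{i\lambda\xi}A_\lambda)=O(\delta^{-1}\varrho^{-1-n/2})$, and
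$a\ge c\delta^{-2}$ on the support of this commutator. Moreover, $a\le C\delta^{-2}$ in $L$,
and $a=0$ on the rest of the support of $v$. Therefore
\[
 v_{tt}-\Delta v+av_t=H_1+\sqrt a\,H_2,\qquad
 H_j=\int h(\lambda)e^{i\lambda(\xi-t)}f_j\,d\lambda,
\]
where $f_1$ is supported in $\{\xi\ge\xi_0,\ |x'|\le6\varrho\}$ and
\[
 |f_1|+\xi^{-1}|\pa_\lambda f_1|\le C\xi^{-1-\ep}\varrho^{-n/2},\qquad
 |f_2|\le C\varrho^{-1-n/2}\one_L .
\]
The cross-section of $L$ has measure at most $C\delta\varrho^{n-1}$. Plancherel's theorem in
$t$ gives
\[
 \iint|H_2|^2\,dx\,dt\le C\int_1^\infty\delta\varrho^{-3}\,d\xi<\infty,
\]
because $3\beta+\alpha/2>1$. Using
$\lr{t}^{1+\ep}\le C\xi^{1+\ep}(1+\xi^{-2}(t-\xi)^2)$, we obtain in the same way
\[
 \iint\lr{t}^{1+\ep}|H_1|^2\,dx\,dt\le C\int_1^\infty\xi^{-1-\ep}\,d\xi<\infty .
\]
Hence $H_1\in L^1(\R;L^2)$.

\smallskip\noindent{\bf Step 3 (conclusion).}
For large $\rho$, Plancherel's theorem also gives
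\[
 \int_\R\int_{\rho<\xi<2\rho}|v_t|^2\,dx\,dt\ge c\rho,\qquad
 \int_\R\int_{\rho<\xi<2\rho}(t-\xi)^2|v_t|^2\,dx\,dt\le C\rho^{3-4\beta}.
\]
So the times outside $[\rho/2,5\rho/2]$ contribute $o(\rho)$ to the first integral, and
$\limsup_{t\to\infty}E(t;v)>0$. Let $u$ be the solution with data $(v,v_t)|_{t=T}$, and put
$d(t)=v(T+t)-u(t)$. The energy inequality, justified by truncating $v$ in $x$, gives
\[
 \frac{d}{dt}E(t;d)\le\|H_1(T+t)\|_{L^2}\sqrt{2E(t;d)}+\frac14\|H_2(T+t)\|_{L^2}^2 .
\]
Since $E(0;d)=0$, we have $\sup_{t\ge0}E(t;d)\to0$ as $T\to\infty$. Thus $E_\infty(u)>0$
for large $T$.
\end{proof}

\end{document}
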